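\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{claim}{Claim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\sur}{sur}
\DeclareMathOperator{\ch}{ch}
\title{Almost All 5-Regular Graphs Are Class 0}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{pebbling move} takes two pebbles off a vertex of a graph and puts one on a neighbor. An $n$-vertex graph is \emph{Class 0} if every vertex can be reached by such moves from every placement of $n$ pebbles. Cranston, Postle, Xue, and Yerger proved that only finitely many cubic graphs are Class 0. We find the exact degree at which this behavior changes.

First, we show that a Class 0 graph with maximum degree at most 4 has at most 1457 vertices.

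Second, we show that for each fixed $\Delta\ge5$, almost every $\Delta$-regular graph is Class 0. To our knowledge, these are the first infinite families of Class 0 graphs with bounded degree. The same proof gives $n$-vertex Class 0 graphs with girth $\Omega(\log n)$. This order is best possible, and it improves the bound $\Omega(\sqrt{\log n})$ of Czygrinow and Hurlbert.
\end{abstract}

\section{Introduction}

Graph pebbling grew out of the study of zero-sum sequences. Chung~\cite{chung} used it to reprove a theorem of Kleitman and Lemke, and along the way she showed that the $d$-dimensional cube has a remarkable property. However $2^d$ pebbles are placed on its $2^d$ vertices, every vertex can be reached. Deciding which graphs share this property has been a main theme of the subject ever since; see the surveys~\cite{progress,notices}.

A \emph{configuration} $p$ on a connected graph $G$ gives each vertex $v$ a nonnegative integer number $p(v)$ of pebbles. We write $p(X)=\sum_{v\in X}p(v)$ and $|p|=p(V(G))$. A \emph{pebbling move} takes two pebbles off one vertex and adds one to a neighbor. Given a \emph{root} $r$, we call $p$ \emph{solvable} if some sequence of moves, possibly empty, ends with a pebble on $r$. The \emph{pebbling number} $\pi(G)$ is the least $k$ such that all configurations with $k$ pebbles are solvable for all roots. A single pebble on each vertex other than $r$ allows no move, so every $n$-vertex graph has $\pi(G)\ge n$. When equality holds, $G$ is \emph{Class 0}.

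The known sufficient conditions for Class 0 need large degrees. Clarke, Hochberg, and Hurlbert~\cite{clarke} proved that 3-connected graphs of diameter 2 are Class 0. Czygrinow, Hurlbert, Kierstead, and Trotter~\cite{chkt} proved the same for $2^{2d+3}$-connected graphs of diameter $d$. Using that theorem, Czygrinow and Hurlbert~\cite{girth} found Class 0 graphs of arbitrarily large girth. For the largest finite girth $g_0(n)$ of a Class 0 graph on at most $n$ vertices, they obtained
\[
\Omega(\sqrt{\log n})\le g_0(n)\le 1+2\log_2 n.
\]
In all of these families, as for the cubes, the maximum degree tends to infinity with $n$.

Blasiak et al.\ proposed much sparser examples. They conjectured that certain generalized Petersen graphs, in which all vertices but one have degree 3, are Class 0 (see~\cite[Section 3.3]{wfl}). Cranston, Postle, Xue, and Yerger~\cite{cpxy} disproved this, and showed that no large cubic graph is Class 0. Their result leaves open whether any fixed degree suffices. We answer this question exactly.

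\begin{thm}\label{thm:main}
\begin{enumerate}
\item[(a)] Every Class 0 graph with maximum degree at most 4 has at most 1457 vertices.
\item[(b)] Fix $\Delta\ge5$. A uniformly random $\Delta$-regular graph on $n$ vertices is Class 0 with probability tending to 1 as $n\to\infty$ (with $\Delta n$ even).
\end{enumerate}
\end{thm}

Our method also closes the gap for girth, up to a constant factor.

\begin{thm}\label{thm:girth}
There is a constant $c>0$ such that, for all large $n$, some $n$-vertex Class 0 graph has all degrees in $\{5,6\}$ and girth at least $c\ln n$. Hence $g_0(n)=\Theta(\log n)$.
\end{thm}

Section~\ref{sec:prelims} collects the properties of random regular graphs that we use. In Section~\ref{sec:four}, we extend the Small Neighborhood Lemma of~\cite{cpxy} to balls of any radius. We find that balls of radius $j$ in a Class 0 graph must have about $4^j$ vertices, which proves Theorem~\ref{thm:main}(a). A 5-regular graph can meet this requirement only by a constant factor, so the proof of part (b) has little room to spare.

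In Section~\ref{sec:class0}, we prove Theorems~\ref{thm:main}(b) and~\ref{thm:girth}. When many vertices are empty, we average Hurlbert's tree strategies~\cite{wfl} using an eigenvalue bound. When few are empty, we enclose all vertices that do not hold exactly one pebble in a small set that is nearly a forest. On this forest we compare the number of pebbles that the root needs with the number that the piles can send out. We then carry pebbles from the piles to the root through the rest of the graph.

\section{Random Graph Preliminaries}
\label{sec:prelims}

Except in Section~\ref{sec:four}, we fix $\Delta\ge5$, assume that $n$ is large, and let
\[
b=\Delta-1,\qquad t=\left\lfloor\tfrac14\log_b n\right\rfloor.
\]
Implied constants depend only on $\Delta$. We write $B(v,j)$ for the set of vertices within distance $j$ of $v$, and $e(S)$ for the number of edges with both ends in $S$. In a graph with maximum degree at most $\Delta$, we have $|B(v,j)|\le 2b^j$.

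We quote three results on a uniformly random $\Delta$-regular graph $H$. As usual, \emph{a.a.s.}\ means with probability tending to 1.
\begin{itemize}
\item Give each of $n$ vertices $\Delta$ half-edges, and pair the half-edges uniformly at random. Every property that holds a.a.s.\ for this multigraph holds a.a.s.\ for $H$ (Bollob\'as~\cite{pairing}).
\item A.a.s.\ $\diam(H)=(1+o(1))\log_b n$ (Bollob\'as and Fernandez de la Vega~\cite{diameter}).
\item For each fixed $\varepsilon>0$, a.a.s.\ all adjacency eigenvalues of $H$ except the largest have absolute value at most $2\sqrt b+\varepsilon$ (Friedman~\cite{friedman}).
\end{itemize}
A walk is \emph{nonbacktracking} if it never traverses an edge and then immediately returns along it. Let $A_j$ be the matrix whose $(u,v)$ entry counts the nonbacktracking walks of length $j$ from $u$ to $v$ in $H$. The arguments in the next lemma are standard; for the last part, compare~\cite{abls}.

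\begin{lem}\label{lem:typical}
There is a constant $K$ such that a.a.s.\ $H$ has the following properties.
\begin{enumerate}
\item[(H1)] If $|S|\le n^{0.999}$, then $e(S)\le(1+K/\ln n)|S|$.
\item[(H2)] At most $n^{0.51}$ vertices lie on cycles of length at most $2t$.
\item[(H3)] $b^{\diam(H)}\le n^{1.0005}$.
\item[(H4)] If $|S|\le n/2$, then at least $0.4|S|$ edges leave $S$.
\item[(H5)] For all $1\le j\le t$, all $Y\subseteq V(H)$, and all $\phi:V(H)\to\mathbb R$,
\[
\Bigl|\sum_{y\in Y}(A_j\phi)(y)-\Delta b^{j-1}\frac{|Y|}{n}\sum_v\phi(v)\Bigr|
\le n^{0.001}\,b^{j/2}\,|Y|^{1/2}\,\|\phi\|_2 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
For (H1), fix a set of $s\le n^{0.999}$ vertices, and reveal the partners of its half-edges one at a time. Each partner lies in the set with conditional probability at most $2s/n$. So the set spans at least $s+j$ edges with probability at most $2^{\Delta s}(2s/n)^{s+j}$. We may assume that $s+j\le\Delta s$, so the expected number of such sets is at most
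\[
(en/s)^s\,4^{\Delta s}(s/n)^{s+j}\le(4^\Delta e)^s\,n^{-0.001j}.
\]
For $j=\lfloor Ks/\ln n\rfloor+1$, this is at most $n^{-0.0005}(4^\Delta e^{1-0.0005K})^s$. If $K$ is large enough, then the sum over all $s$ is $o(1)$.

For $i\le2t$, the expected number of $i$-cycles is at most $(n\Delta b)^i/(2i(\Delta n-2i)^i)\le b^i$. Since $b^{2t}\le n^{1/2}$, Markov's inequality gives (H2). The diameter theorem gives (H3). If $\lambda$ is the second largest eigenvalue, then at least $(\Delta-\lambda)|S|(n-|S|)/n$ edges leave $S$. Since $\Delta-2\sqrt b\ge1$, Friedman's theorem gives (H4).

For (H5), note that $A_2=A_1^2-\Delta I$ and $A_{j+1}=A_1A_j-bA_{j-1}$ for $j\ge2$. Let $x$ be an eigenvalue of $A_1$, and let $z_1,z_2$ be the roots of $z^2-xz+b$. The corresponding eigenvalue of $A_j$ is $U_j-U_{j-2}$, where $U_j=\sum_{i=0}^jz_1^iz_2^{j-i}$ and $U_{-1}=0$. If $|x|\le2\sqrt b+\varepsilon$ and $\varepsilon$ is small enough, then $|z_1|,|z_2|\le b^{0.501}$. So, on vectors with sum zero, $A_j$ has norm at most $2(j+1)b^{0.501j}\le n^{0.001}b^{j/2}$. On constant vectors it acts as $\Delta b^{j-1}$. Now (H5) follows from the Cauchy--Schwarz inequality.
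\end{proof}

To treat girth at the same time, we allow a few edges to be deleted. Let $H$ be a $\Delta$-regular graph satisfying (H1)--(H5). A spanning subgraph $G$ of $H$ is \emph{admissible} if
\begin{itemize}
\item $G$ has minimum degree at least 5,
\item $b^{\diam(G)}\le n^{1.001}$, and
\item every edge of $H$ missing from $G$ lies on a cycle of $H$ of length at most $2t$.
\end{itemize}
In particular, $H$ itself is admissible. Every admissible graph inherits (H1).

\begin{lem}\label{lem:giant}
If $G$ is admissible and $W$ is a set of at most $n^{0.995}$ vertices, then some component of $G-W$ contains all but $O(|W|)$ vertices of $G$.
\end{lem}

\begin{proof}
Every set $S$ with $|S|\le n/2$ is left by at least $|S|/3$ edges of $G$. For $|S|\le n^{0.999}$, this follows from (H1) and the minimum degree. For larger $S$, it follows from (H4), since by (H2) only $O(n^{0.51})$ edges are missing. So every union of components of $G-W$ has either at most $3\Delta|W|$ vertices or more than $n/2$. Adding the components of size at most $3\Delta|W|$ one at a time, we see that their union also has size at most $3\Delta|W|$. Exactly one component remains.
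\end{proof}

\section{Maximum Degree at Most 4}
\label{sec:four}

The configuration in the next lemma is the one used in~\cite{cpxy} for balls of radius 1 and 2.

\begin{lem}[Two Ball Lemma]\label{lem:twoball}
Let $G$ be a connected $n$-vertex graph. If $\dist(r,v)>i+j$, then
\[
\pi(G)\ge n+2^{i+j+1}-|B(r,i)|-|B(v,j)|.
\]
\end{lem}

\begin{proof}
Put $2^{i+j+1}-1$ pebbles on $v$, none on the other vertices of the two balls, and one on each remaining vertex. It suffices to show that no pebble can reach $r$. Let $w(x)=2^{\dist(v,x)}$ on $B(v,j)$, and let $w(x)=2^{i+j+1-\dist(r,x)}$ on $B(r,i)$. For a configuration $q$, let
\[
\Phi(q)=\sum_{x\in B(r,i)\cup B(v,j)}w(x)q(x)+2^{j+1}\sum_{x\notin B(r,i)\cup B(v,j)}\max(q(x)-1,0).
\]
A move from a vertex $x$ in a ball subtracts $2w(x)$ and adds at most $2w(x)$. A move from any other vertex subtracts at least $2^{j+1}$ and adds at most $2^{j+1}$. So $\Phi$ never increases. Its initial value is $2^{i+j+1}-1$, which is less than $w(r)$.
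\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
When the maximum degree is at most 4, a ball of radius $j$ has at most $2\cdot3^j-1$ vertices. If $\diam(G)\ge7$, then the Two Ball Lemma with $i=j=3$ gives $\pi(G)\ge n+128-106>n$. So a Class 0 graph has diameter at most 6, and hence at most $2\cdot3^6-1=1457$ vertices.
\end{proof}

Taking $i=j=\lfloor(\diam(G)-1)/2\rfloor$ shows more: large connected graphs with maximum degree at most 4 have $\pi(G)\ge n+\Omega(n^{\log_32})$.

\section{Class 0 Graphs}
\label{sec:class0}

\subsection{Preliminaries}

Our goal is to show that every large admissible graph is Class 0. So fix an admissible graph $G$, a root $r$, and a configuration $p$ with $|p|=n$ and $p(r)=0$. Call a vertex \emph{empty} if it has no pebble and \emph{big} if it has at least two. Let $Z$ be the set of empty vertices, and let $m=|Z|\ge1$. Since $|p|=n$, we have $\sum_v|p(v)-1|=2m$.

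We use the operation behind Hurlbert's Weight Function Lemma~\cite{wfl}. Given a rooted tree in $G$, we \emph{push} a configuration along it as follows. We visit the nonroot vertices from deepest to shallowest, and from each we make as many moves as possible to its parent. Give a pebble at depth $j$ the weight $2^{-j}$. Pushing preserves the total weight, and it leaves at most one pebble on each nonroot vertex.

\begin{lem}\label{lem:ball}
If $q$ is unsolvable for $r$ and $X\subseteq B(r,h)$, then $q(X)\le6\sqrt{b^h|X|}$.
\end{lem}

\begin{proof}
Take the union of the paths from $X$ to $r$ in a breadth-first search tree. It has at most $\min(|X|,2b^j)$ vertices at depth $j$. Push the pebbles of $X$ along this tree. None reaches $r$, so comparing weights and writing $i=h-j$ gives
\[
q(X)\le\sum_{j=1}^h2^{h-j}\min(|X|,2b^j)\le\sum_{i\ge0}\min\bigl(2^i|X|,\;2^{1-i}b^h\bigr).
\]
Here we used $b\ge4$. The last sum splits into two geometric series with ratio 2, and each term is at most $\sqrt{2b^h|X|}$. So the sum is at most $4\sqrt{2b^h|X|}$.
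\end{proof}

\subsection{Many Empty Vertices}

\begin{lem}\label{lem:many}
If $m\ge n^{0.99}$, then $p$ is solvable.
\end{lem}

\begin{proof}
Suppose that $p$ is unsolvable. Let $P=n^{0.02}$, and let $X$ be the set of vertices with more than $P$ pebbles. Lemma~\ref{lem:ball}, with $h=\diam(G)$, gives $p(X)^2\le36n^{1.001}p(X)/P$. Hence $p(X)=O(n^{0.981})=o(m)$.

Now choose $h$ with $n^{0.8}\le b^h<bn^{0.8}$. Every vertex is within distance $\diam(G)-h$ of $B(r,h)$, so $|B(r,h)|\ge n/(2b^{\diam(G)-h})\ge\frac12n^{0.799}$. Call a vertex \emph{plain} if, in $H$, it is at distance more than $t$ from every cycle of length at most $2t$. By (H2), only $O(n^{0.76})$ vertices are not plain. So the set $Y$ of plain vertices in $B(r,h)$ satisfies
\[
n^{0.798}\le|Y|\le2b^h.
\]
For $y\in Y$, the nonbacktracking walks in $H$ of length at most $t$ from $y$ have distinct ends and use only edges of $G$. They form a tree $T_y$ in $G$, and $(A_j\phi)(y)$ is the sum of $\phi$ over the vertices of $T_y$ at depth $j$.

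\begin{claim}\label{clm:deliver}
Let $q\le p$ be a configuration with $q(X)=0$ and $|q|\ge n-m/4$. Then some set of at most $2^t$ pebbles of $q$ suffices to move a pebble to $Y$.
\end{claim}

For each $y\in Y$, consider pushing $q$ along $T_y$. A pebble that arrives at $y$ is made from at most $2^t$ original pebbles, so we may assume that none ever arrives. After the push, each nonroot vertex of $T_y$ has at most one pebble, and the leaves in $Z$ have none. Comparing weights and summing over $y$ gives
\begin{equation}\label{eq:tree}
\sum_{y\in Y}\Bigl(\sum_{j=1}^t2^{-j}\bigl(A_j(q-\mathbf 1)\bigr)(y)+2^{-t}(A_t\mathbf 1_Z)(y)\Bigr)\le0.
\end{equation}
We estimate the left side by (H5). Since $b/2\ge2$, the main terms add up to at least
\[
\frac{|Y|}n\,2^{-t}\Delta b^{t-1}\Bigl(m-2\cdot\frac m4\Bigr)\ge\frac12\Bigl(\frac b2\Bigr)^t\frac{|Y|m}{n}.
\]
We have $\|q-\mathbf 1\|_1\le3m$ and $\|q-\mathbf 1\|_\infty\le P$. So both $\|q-\mathbf 1\|_2$ and $\|\mathbf 1_Z\|_2$ are at most $\sqrt{3Pm}$. Since $\sqrt b/2\ge1$, the error terms add up to at most
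\[
(t+1)\,n^{0.001}\Bigl(\frac{\sqrt b}2\Bigr)^t\sqrt{3P|Y|m}.
\]
The ratio of the first bound to the second is
\[
\Omega\Bigl(\frac{b^{t/2}\sqrt{|Y|m/P}}{n^{1.001}\log n}\Bigr)
=\Omega\Bigl(\frac{n^{0.125+0.399+0.495-0.01}}{n^{1.001}\log n}\Bigr)
=\Omega\Bigl(\frac{n^{0.008}}{\log n}\Bigr).
\]
This contradicts~\eqref{eq:tree} and proves the claim.
\smallskip

Discard the pebbles on $X$. Now apply Claim~\ref{clm:deliver} $10b^h$ times, each time to the pebbles not yet used. This is allowed, since we discard or use at most $p(X)+10b^h2^t=o(m)+O(n^{0.925})=o(m)$ pebbles in all. We obtain from $p$ a configuration with at least $10b^h$ pebbles on $Y$. Since $10b^h>6\sqrt{b^h|Y|}$, Lemma~\ref{lem:ball} shows that this configuration is solvable, a contradiction.
\end{proof}

\subsection{The Core and Its Exits}

From now on we assume that $m<n^{0.99}$. A path of vertices with one pebble each carries a pebble at no further cost: if its first vertex has two pebbles, then moving along the path adds a pebble to its last vertex. As in~\cite{chkt}, we will find many disjoint such paths by Menger's theorem. First we set aside the part of the graph where they are unavailable.

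Let $\gamma=1/(2\Delta+4)$. Consider all sets of at most $n^{0.999}$ vertices that contain every empty vertex and every big vertex. Among them, let the \emph{core} $C$ maximize $e(C)-(1+\gamma)|C|$. At most $2m$ vertices are empty or big, so this maximum is at least $-2(1+\gamma)m$. By (H1), it is at most $-\gamma|C|/2$. Hence $|C|=O(m)$. By maximality, every set $Q$ disjoint from $C$ with $|Q|\le n^{0.998}$ satisfies
\begin{equation}\label{eq:closed}
e(C\cup Q)-e(C)\le(1+\gamma)|Q|.
\end{equation}

Every vertex outside $C$ has exactly one pebble. An \emph{exit} is a vertex outside $C$ with a neighbor in $C$. There are $O(m)$ exits, and by~\eqref{eq:closed} each has exactly one neighbor in $C$. Let $s=n^{0.995}$, and let $\Gamma(S)$ be the set of vertices with a neighbor in $S$.

\begin{lem}\label{lem:expand}
If $S$ is disjoint from $C$ and $|S|\le2s$, then $\Gamma(S)$ contains at least $\frac52|S|$ vertices that are neither exits nor in $C$.
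\end{lem}

\begin{proof}
Let $Q=(S\cup\Gamma(S))\setminus C$, so $|Q|\le(\Delta+1)|S|$. Split $Q\setminus S$ into the set $Q_1$ of its exits and the rest, $Q_2$. By~\eqref{eq:closed}, at least $5|S|-e(S)\ge(4-\gamma)|S|$ edges meet $S$. A further $|Q_1|$ edges join $Q_1$ to $C$. Applying~\eqref{eq:closed} to $Q$ gives
\[
(4-\gamma)|S|+|Q_1|\le|S|+|Q_1|+|Q_2|+\gamma(\Delta+1)|S|.
\]
Thus $|Q_2|\ge(3-\gamma(\Delta+2))|S|=\frac52|S|$.
\end{proof}

Next we grow trees from the exits, by the method of Friedman and Pippenger~\cite{fp}. A \emph{growth} is a rooted forest $F$ in $G-C$ whose roots are precisely the exits, and in which each vertex has at most two children. Let $\ch(x)$ be the number of children of $x$, with $\ch(x)=0$ for $x\notin V(F)$. For a set $S$ disjoint from $C$, let
\[
\sur(S)=|\Gamma(S)\setminus(C\cup V(F))|-\sum_{x\in S}(2-\ch(x)).
\]
The growth is \emph{good} if $\sur(S)\ge0$ whenever $|S|\le2s$. By Lemma~\ref{lem:expand}, the growth consisting of the exits alone is good.

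\begin{lem}[Extension Lemma]\label{lem:extend}
Let $F$ be a good growth with fewer than $s/2$ vertices. If $x\in V(F)$ has fewer than two children, then we can give $x$ a new child so that the growth remains good.
\end{lem}

\begin{proof}
Call $S$ \emph{tight} if $|S|\le2s$ and $\sur(S)=0$. By Lemma~\ref{lem:expand}, a tight set has $\frac52|S|-|V(F)|\le2|S|$, so $|S|<s$. Since $\sur$ is submodular and $F$ is good, the union of two tight sets is therefore tight. Let $S^*$ be the union of all tight sets that omit $x$. Since $\sur(S^*)=0$ and $\sur(S^*\cup\{x\})\ge0$, vertex $x$ has a neighbor $y$ outside $C\cup V(F)\cup\Gamma(S^*)$. Make $y$ a child of $x$. If $x\in S$, then $\sur(S)$ is unchanged. If $x\notin S$, then $\sur(S)$ drops only when $y\in\Gamma(S)$. In that case it drops by 1, and $S$ was not tight.
\end{proof}

\begin{lem}[Linking Lemma]\label{lem:link}
Let $F$ be a good growth with $O(m)$ vertices, and let $A$ and $A'$ be disjoint sets, each consisting of $N$ childless vertices of $F$. Then $G$ has $N$ disjoint paths from $A$ to $A'$ whose internal vertices lie outside $C\cup V(F)$.
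\end{lem}

\begin{proof}
Form $G'$ from $G$ by deleting $C$ and $V(F)\setminus(A\cup A')$. If the paths do not exist, then some set $W$ with $|W|<N$ meets every path from $A$ to $A'$ in $G'$. By Lemma~\ref{lem:giant}, some component $\Omega$ of $G'-W$ contains all but $O(m)$ vertices of $G$. It cannot meet both $A$ and $A'$; say it misses $A$.

Using the Extension Lemma, grow a path from each vertex of $A$ in turn, stopping when it enters $\Omega$. Apart from the last vertex of each path, all added vertices lie outside $\Omega$. So the growth always has $O(m)<s/2$ vertices, and every path does reach $\Omega$. We get $N$ disjoint paths in $G'$. On each, the vertex just before $\Omega$ must lie in $W$. This contradicts $|W|<N$.
\end{proof}

\subsection{Few Empty Vertices}

We now replace the core by a forest. The core may contain many cycles, and we must break them while keeping the growth rate 4.

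A \emph{scaffold} is a rooted forest whose internal vertices are the vertices of $C$, and whose leaves are exits and dummy vertices called \emph{walls}. We require the following.
\begin{itemize}
\item Every edge of the scaffold that does not end at a wall is an edge of $G$.
\item The vertex $r$ has no parent and has five children, none of them a wall.
\item Every other vertex of $C$ has exactly four children.
\end{itemize}
Let $\mu(v)=1$ if $v$ is an exit, and let $\mu(v)=0$ if $v$ is a wall. For $v\in C\setminus\{r\}$, let $\mu(v)$ be the average of $\mu$ over the children of $v$. So $\mu(v)$ is the probability that a uniformly random downward walk from $v$ ends at an exit. Let $\mu_0=0.72$.

\begin{lem}[Scaffold Lemma]\label{lem:scaffold}
Some scaffold has $\mu(v)\ge\mu_0$ for all $v\in C\setminus\{r\}$.
\end{lem}

\begin{proof}
Let $\ell=\lfloor\sqrt{\ln n}\rfloor$. Starting from $G[C]$, apply the following rules for as long as possible. Degrees refer to the current graph.
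\begin{enumerate}
\item Delete a vertex other than $r$ that has degree at most 1. Its neighbor, if it has one, becomes its parent.
\item Take a path $u_1\dots u_{2\ell}$ that avoids $r$ and whose vertices all have degree 2. \emph{Cut} the edge $u_\ell u_{\ell+1}$, that is, remove it. Then delete $u_\ell,\dots,u_1$ and $u_{\ell+1},\dots,u_{2\ell}$, in this order, by Rule~1.
\end{enumerate}
Each use of Rule~2 creates two \emph{chains}, $u_1\dots u_\ell$ and $u_{2\ell}\dots u_{\ell+1}$. Each chain is a downward path of $\ell$ vertices that ends at a cut edge, and all the chains are disjoint.

We show that each remaining component has at most one cycle. Suppose instead that one has $n'$ vertices and $n'+k$ edges, where $k\ge1$. Mark its vertices of degree at least 3, and also $r$ if it is present. Only $r$ can have degree less than 2, so at most $2k+2\le4k$ vertices are marked. The edges thus split into at most $5k$ paths or cycles running between marked vertices. Since Rule~2 does not apply, each has at most $2\ell$ edges, so $n'\le10\ell k$. But now (H1) gives $k\le10K\ell k/\ln n<k$, a contradiction.

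In each remaining component, assign parents by a breadth-first search, starting at $r$ if it is present. If an edge $uu'$ is left over, then cut it. This edge does not contain the starting vertex, and neither of its ends is a descendant of the other.

Now every edge of $G$ at a vertex $v\in C$ is cut, or else leads to its parent, to a child, or to an exit. Keep four edges at $v$ other than the edge to its parent, or five if $v=r$. A kept edge to an exit makes that exit a child of $v$. A kept cut edge gives $v$ a wall as a child. A child whose edge is not kept starts a new tree. No cut edge contains $r$, so we have a scaffold.

Consider the random downward walk from $v\in C\setminus\{r\}$. It visits each descendant $j$ levels below $v$ with probability $4^{-j}$. So the expected number of vertices of $C$ that it visits is at most $\sum_{j\ge0}\min(1,n4^{-j})=O(\log n)$. To end at the wall of a chain that does not contain $v$, it must visit the first vertex of that chain and then take $\ell$ prescribed steps. Altogether, this has probability $O(4^{-\ell}\log n)=o(1)$.

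The other walls have total probability at most $\frac14$. Indeed, if $v$ was deleted, then so were all of its descendants in $C$, and the only other wall is that of the chain containing $v$, if there is one. If $v$ was not deleted, then it lies on no chain, and the only other walls come from the edge $uu'$ of its component. These have total probability at most $\frac14$ when $v\in\{u,u'\}$, and at most $\frac2{16}$ otherwise. So $\mu(v)\ge\frac34-o(1)\ge\mu_0$.
\end{proof}

Fix such a scaffold. Each vertex of $C$ has at most one wall among its children, since $\mu_0>\frac12$. Both of the next two lemmas use the function
\[
f(c)=\frac{c^2-1}3,\qquad\text{which satisfies}\qquad 4f(c/2)=f(c)-1.
\]
Let $C_0$ consist of $r$ and those of its descendants in $C$ that are not big and have no big ancestor. Let $z$ be the number of empty vertices in $C_0$. A \emph{port} is a child of a vertex of $C_0$ that is either an exit or big.

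\begin{lem}[Demand Lemma]\label{lem:demand}
There is a set of $D$ ports, where $z\ge1+\frac65(D^2-1)$, with the following property. Two pebbles on each of these ports, together with the pebbles on $C_0$, suffice to reach $r$.
\end{lem}

\begin{proof}
We define $D(u)$ for each port $u$ and each $u\in C_0\setminus\{r\}$. For a port, let $D(u)=1$. Otherwise, let $D_1\le D_2\le\cdots$ be the values at the children of $u$ that are not walls. Let $D(u)=D_1$ if $p(u)=1$, and let $D(u)=D_1+D_2$ if $p(u)=0$. By induction, two pebbles on each of $D(u)$ suitable ports at or below $u$ allow us to move a pebble from $u$ to its parent. Besides these, we use only the pebbles of $C_0$ at or below $u$.

Let $z(u)$ count the empty vertices of $C_0$ at or below $u$. We show by induction that $z(u)\ge\mu(u)f(D(u))$. For a port, both sides are 0. Otherwise, let $\mu_i$ be the value of $\mu$ at the child with value $D_i$, so that $\sum_i\mu_i=4\mu(u)$. If $p(u)=1$, then $z(u)\ge\sum_i\mu_if(D_i)\ge4\mu(u)f(D(u))$.

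Suppose that $p(u)=0$. Since $\mu_1\le1\le2\mu(u)$, the mean of the $D_i$ with weights $\mu_i$ is at least $(D_1+D_2)/2$. By convexity,
\[
z(u)\ge1+4\mu(u)f(D(u)/2)=1-\mu(u)+\mu(u)f(D(u))\ge\mu(u)f(D(u)).
\]
Finally, let $D$ be the least value of $D(u)$ among the five children of $r$. Since $r$ is empty, $z\ge1+5\mu_0f(D)=1+\frac65(D^2-1)$.
\end{proof}

Let $R=C\setminus C_0$. No vertex of $R$ has a descendant in $C_0$, so downward moves from $R$ never interfere with the Demand Lemma. Since $p=1$ outside $C$,
\begin{equation}\label{eq:excess}
\sum_{v\in R}(p(v)-1)=z.
\end{equation}

To measure what $R$ can supply, imagine that each exit with its parent in $R$ is the root of its own infinite binary tree, with one pebble on every vertex. A configuration $q$ on $R$ \emph{exports $N$} if the following holds. There are finite subtrees of some of these binary trees, each containing its root, with $N$ leaves and fewer than $2N$ vertices in all. Moreover, downward moves in the scaffold and in these subtrees put two pebbles on each of the $N$ leaves. (A one-vertex subtree has one leaf.)

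\begin{lem}[Supply Lemma]\label{lem:supply}
Let $N$ be a positive integer, and let $q$ be a configuration on $R$. If $\sum_{v\in R}(q(v)-1)>\frac65(N^2-1)$, then $q$ exports $N$.
\end{lem}

\begin{proof}
We give each vertex of $R$, and each child of such a vertex, a nondecreasing \emph{price list} $L(v)$ of nonnegative integers. A wall has the empty list. An exit has the list
\[
1,2,4,4,8,8,8,8,\dots,
\]
whose $k$th entry is $2^{\lceil\log_2k\rceil}$. For $v\in R$, merge the lists of the four children in nondecreasing order and double every entry; call the result $L'(v)$. To get $L(v)$, \emph{pay} $q(v)$. That is, $q(v)$ times in succession, subtract 1 from the first positive entry.

\setcounter{claim}{0}
\begin{claim}\label{clm:price}
If the first $k$ entries of $L(v)$ have sum $x$, then adding $x$ pebbles to $v$ allows us to export $k$ from the subtree at $v$.
\end{claim}

For an exit and $k=1$, the added pebble gives the exit two pebbles. Note that merging two copies of the list of an exit, doubling, and paying 1 returns the same list. So for $k\ge2$, the exit can pay for $\lceil k/2\rceil$ exports at one child in its binary tree and $\lfloor k/2\rfloor$ at the other. By induction this works, and it uses $2k-1$ vertices.

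For $v\in R$, the first $k$ entries of $L'(v)$ come from initial segments of the children's lists. If these segments have sums $x_1,\dots,x_4$, then $x+q(v)\ge2\sum_ix_i$. So $v$ can send $x_i$ pebbles to its $i$th child for all $i$. This proves the claim.
\smallskip

Let $\sigma(v)$ be the number of zeros in $L(v)$. It is at least the sum of $\sigma$ over the children of $v$. Call $v\in R$ a \emph{top} if it has no parent in $R$. Suppose that $q$ does not export $N$. By Claim~\ref{clm:price}, the sum of $\sigma$ over all tops is at most $N-1$. In particular, $\sigma(v)\le N-1$ for all $v$.

Let $\ex(v)$ be the sum of $q(u)-1$ over all $u\in R$ at or below $v$. For a positive integer $c$, let $\Pi_v(c)$ be the sum of $\max(c-x,0)$ over the positive entries $x$ of $L(v)$.

We need two auxiliary functions on the positive integers. Let $\varphi(1)=0$, and let $\varphi(c)=\mu_0(f(c)-1)-(c-2)$ for $c\ge2$. Then $\varphi(2)=0$, and $\varphi$ is nondecreasing. For integers $1\le c<a$ and every $\mu\ge\mu_0$, we have
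\begin{equation}\label{eq:phi}
(a-c)+\varphi(a)-\varphi(c)\le\mu\,(f(a)-f(c))+1-\mu,
\end{equation}
provided that $\mu\le1$. Indeed, the left side is $\mu_0(f(a)-f(c))$ when $c\ge2$, and is $\mu_0(f(a)-1)+1$ when $c=1$.

If $N=1$, let $\rho(c)=c$. If $N\ge2$, let
\[
\rho(c)=\frac{\frac65(N^2-1)+\varphi(c)}{N-1}.
\]
In both cases $\rho$ is nondecreasing and $\rho(c)\ge c$. For $N\ge2$, the latter is clear when $c=1$, and when $c\ge2$ it follows from
\[
(N-1)c-\varphi(c)=Nc-0.24c^2-1.04\le\tfrac{25}{24}N^2-1.04\le\tfrac65(N^2-1).
\]

\begin{claim}\label{clm:main}
For every vertex $v$ with a price list and every positive integer $c$,
\[
\ex(v)+\mu(v)f(c)\le\Pi_v(c)+\sigma(v)\rho(c).
\]
\end{claim}

For a wall, both sides are 0. For an exit, we need $\Pi_v(c)\ge f(c)$. Both sides vanish at $c=1$, and when $c$ is a power of 2, both increase by $c^2$ from $c$ to $2c$. So they agree at all powers of 2. Between consecutive powers of 2, $\Pi_v$ is linear and $f$ is convex, so the inequality holds.

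Now let $v\in R$, and assume the claim for its children $u_1,\dots,u_4$. Write $\mu=\mu(v)$, $\sigma=\sigma(v)$, and $\sigma'=\sum_i\sigma(u_i)$. Define $\Pi'(c)$ from $L'(v)$ just as $\Pi_v(c)$ is defined from $L(v)$. Let $a$ be entry number $\sigma+1$ of $L'(v)$, which is the first entry that is not paid in full. Note that $a\ge2$.

First suppose that $c\ge a$. Paying changes only entries that are at most $a$, so
\[
\Pi_v(c)+\sigma c=\Pi'(c)+\sigma'c+q(v).
\]
Let $h=\lceil c/2\rceil$. Every integer $x$ satisfies $\max(h-x,0)\le\max(c-2x,0)$, so $\sum_i\Pi_{u_i}(h)\le\Pi'(c)$. Also $4f(h)\ge f(c)-1$ and $\rho(h)\le\rho(c)$. Summing the claim at $h$ over the four children gives
\[
\sum_i\ex(u_i)+\mu\,(f(c)-1)\le\Pi'(c)+\sigma'\rho(c).
\]
We add $q(v)$ to both sides and use $\sigma\ge\sigma'$ and $\rho(c)\ge c$. This yields
\begin{equation}\label{eq:high}
\ex(v)+\mu f(c)+1-\mu\le\Pi_v(c)+(\sigma-\sigma')c+\sigma'\rho(c)\le\Pi_v(c)+\sigma\rho(c),
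\end{equation}
which is stronger than the claim.

Suppose instead that $c<a$. At most one positive entry of $L(v)$ is less than $a$, so $\Pi_v(a)\le\Pi_v(c)+(a-c)$. Since $\sigma\le N-1$, we also have $\sigma(\rho(a)-\rho(c))\le\varphi(a)-\varphi(c)$. So~\eqref{eq:high}, applied at $a$, gives
\[
\ex(v)+\mu f(a)+1-\mu\le\Pi_v(c)+\sigma\rho(c)+(a-c)+\varphi(a)-\varphi(c).
\]
By~\eqref{eq:phi}, the claim follows.
\smallskip

Finally, take $c=1$ in Claim~\ref{clm:main}. Since $f(1)=\Pi_v(1)=0$, we get $\ex(v)\le\sigma(v)\rho(1)$. Summing over the tops gives
\[
\sum_{v\in R}(q(v)-1)\le(N-1)\rho(1)=\tfrac65(N^2-1),
\]
contrary to our hypothesis.
\end{proof}

We can now combine the two cases.

\begin{thm}\label{thm:admissible}
For each $\Delta\ge5$, every admissible graph with sufficiently many vertices is Class 0.
\end{thm}

\begin{proof}
Let $G$, $r$, and $p$ be as above. By Lemma~\ref{lem:many}, we may assume that $m<n^{0.99}$. Take the $D$ ports given by the Demand Lemma. Say that $k$ of them are big, and that the other $N=D-k$ form a set $A'$ of exits. If $N=0$, then $p$ is solvable, so assume that $N\ge1$.

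The big ports lie in $R$. Reserve two pebbles on each of them, and let $q$ consist of the remaining pebbles on $R$. By~\eqref{eq:excess}, and since $D^2-N^2\ge2k$,
\[
\sum_{v\in R}(q(v)-1)=z-2k\ge1+\tfrac65(D^2-1)-2k>\tfrac65(N^2-1).
\]
So $q$ exports $N$, by the Supply Lemma.

The binary subtrees used for this have fewer than $2N=O(m)$ vertices. By the Extension Lemma, we can realize them in $G$ as part of a good growth $F$, in which every other tree is a single exit. Their roots have parents in $R$, while the exits in $A'$ have parents in $C_0$. So the set $A$ of their $N$ leaves is disjoint from $A'$, and all vertices of $A\cup A'$ are childless in $F$.

Make the moves that put two pebbles on each vertex of $A$. The Linking Lemma gives $N$ disjoint paths from $A$ to $A'$. Every vertex on these paths, other than the first, still has its original pebble. Moving along the paths therefore leaves two pebbles on each vertex of $A'$. Now all $D$ ports have two pebbles, and the pebbles on $C_0$ are untouched. By the Demand Lemma, we can reach $r$.
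\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
By Lemma~\ref{lem:typical}, a random $\Delta$-regular graph is a.a.s.\ admissible. Apply Theorem~\ref{thm:admissible}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
Let $\Delta=6$, and let $H$ satisfy (H1)--(H5). Let $g=\lfloor c\ln n\rfloor$, where $c>0$ is a constant small enough that
\[
c<\frac1{8K},\qquad g\le2t,\qquad b^{(2K+1)g}\le n^{0.0005}.
\]
Call a cycle \emph{short} if its length is at most $g$. By (H1), a connected subgraph with fewer than $(\ln n)/K$ vertices has at most one cycle. So any two short cycles are at distance more than $(\ln n)/(2K)$. Form $G$ by deleting one edge from each short cycle. The deleted edges form a matching, so $G$ has all degrees in $\{5,6\}$, and its girth exceeds $g$.

By (H3), a shortest path in $H$ has length at most $\ln n$, so it contains at most $2K+1$ deleted edges. Replacing each of these by the rest of its short cycle shows that $\diam(G)\le\diam(H)+(2K+1)g$. Thus $b^{\diam(G)}\le n^{1.001}$, and $G$ is admissible. By Theorem~\ref{thm:admissible}, $G$ is Class 0. The matching upper bound on $g_0(n)$ is the one from~\cite{girth}.
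\end{proof}

\end{document}
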